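\documentclass[11pt,reqno]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Judicious $k$-sections of graphs with minimum degree at least $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bollob\'as and Scott asked how sparse the two classes of a bisection can be made in a graph with $m$ edges and minimum degree at least $d$, and Lee, Loh, and Sudakov found the asymptotic answer. We solve the corresponding problem for balanced partitions into any number $k$ of classes. Let $r$ be the residue of $d$ modulo $k$. We show that, for large $m$, there is a balanced $k$-partition in which every class spans at most $\frac{(d+r)(d+k-r)}{k^2d(d+1)}m$ edges. For all $k$ and $d$, this bound is best possible up to an additive constant.
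\end{abstract}

\section{Introduction}

In a judicious partitioning problem, every class of a partition must satisfy a bound, so it is not enough to control a sum over the classes. For a graph $G$ and $S\subseteq V(G)$, let $e(S)$ be the number of edges with both ends in $S$. A random partition of an $m$-edge graph into $k$ classes has $m/k^2$ edges in each class on average. Bollob\'as and Scott \cite{BS1999} proved that this can almost be achieved in all classes at once: there is a partition $V_1,\ldots,V_k$ with
\[
e(V_i)\le \frac{m}{k^2}+\frac{k-1}{2k^2}\left(\sqrt{2m+1/4}-1/2\right)\quad\mbox{for all } i.
\]
Many related questions are collected in the surveys \cite{BS2002,Scott2005}.

The answer changes when the classes must have equal sizes. A {\it $k$-section} of a graph is a partition of its vertex set into $k$ classes whose sizes differ by at most one, and a {\it bisection} is a $2$-section. In every $k$-section of a large star, the class containing the center spans about $m/k$ edges. Bollob\'as and Scott \cite{BS2002} (see also \cite{Scott2005}) therefore proposed a minimum degree condition. They posed the case $k=2$ of the following problem, which we state for any number of classes.

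\begin{prob}\label{prob}
Given $k\ge 2$ and $d\ge 1$, what is the smallest constant $c$ such that every graph with $m$ edges and minimum degree at least $d$ has a $k$-section $V_1,\ldots,V_k$ with
\[
\max_{1\le i\le k}e(V_i)\le (c+o(1))m?
\]
\end{prob}

For $k=2$, Lee, Loh, and Sudakov \cite{LLS2013} showed that the answer is $\frac{d+2}{4(d+1)}$ if $d$ is even and $\frac{d+1}{4d}$ if $d$ is odd. Xu and Yu \cite{XY2014} obtained the exact bound $m/3$ for $k=d=2$, as conjectured in \cite{BS2002}. Analogous questions for bipartitions of digraphs are studied in \cite{FT2026,LLS2016,LMZ2024,LY2021}.

Less is known for $k\ge 3$. The proof in \cite{LLS2013} splits the edges of a maximum matching between the two sides and uses a parity argument, and these steps are specific to two classes. A recent theorem of Yang \cite{Yang2026} gives, for $k\ge 3$, a $k$-section of any $n$-vertex graph with $e(V_i)\le m/k^2+(k-1)(n-1)/k^2+O(\sqrt m)$. Since $n\le 2m/d$, the constant in Problem~\ref{prob} is at most $\frac1{k^2}\big(1+\frac{2(k-1)}{d}\big)$. To our knowledge, the constant has not been determined for any $k\ge 3$ and $d\ge 2$. We determine it in all cases, and we show that no error term is needed for large graphs.

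\begin{thm}\label{main}
Let $k\ge 2$ and $d\ge 1$ be integers, write $d=pk+r$ with $0\le r<k$, and let
\[
c(k,d)=\frac{(d+r)(d+k-r)}{k^2d(d+1)}.
\]
There exists $m_0=m_0(k,d)$ such that every graph with $m\ge m_0$ edges and minimum degree at least $d$ has a $k$-section $V_1,\ldots,V_k$ with
\[
\max_{1\le i\le k}e(V_i)\le c(k,d)\,m.
\]
\end{thm}

For example, $c(k,d)=\frac{2}{k(d+1)}$ when $d\le k$, and $c(3,d)$ equals $\frac13,\frac29,\frac16,\frac16,\frac7{45},\frac17$ for $d=1,\ldots,6$. For fixed $k$ we have $c(k,d)=\frac1{k^2}\big(1+\frac{k-1}{d}+O(d^{-2})\big)$. The values $c(2,d)$ are those of \cite{LLS2013}.

Theorem~\ref{main} is best possible up to an additive constant. Take $s$ disjoint copies of $K_d$ and join a new vertex $v$ to all their vertices; for $k=2$ this example appears in \cite{LLS2013}. The graph has minimum degree $d$ and $m=sd(d+1)/2$ edges. Suppose that, in some $k$-section, the class of $v$ contains $a_i$ vertices of the $i$th copy. Then $\sum_i a_i\ge sd/k-2$. Every integer $a$ satisfies $(a-p)(a-p-1)\ge 0$, that is, $\binom{a+1}{2}\ge (p+1)a-\binom{p+1}{2}$. So the number of edges in this class is
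\[
\sum_{i=1}^s\binom{a_i+1}{2}\ge (p+1)\left(\frac{sd}{k}-2\right)-s\binom{p+1}{2}=c(k,d)\,m-2(p+1).
\]
Hence $c(k,d)$ is the answer to Problem~\ref{prob}.

Section 2 contains notation and two probabilistic lemmas. In Section 3, we partition the vertices of large degree and show that a large counterexample would be close to one of two configurations. In Section 4, we construct the required $k$-section for both configurations. Theorem~\ref{main} is deduced in Section 5, and Section 6 contains some remarks.

\section{Notation and lemmas}

All graphs are finite and simple. Unless stated otherwise, $G$ has $n$ vertices and $m$ edges. We write $d(y)$ for the degree of $y$ in $G$, $N(S)$ for the set of vertices with a neighbor in $S$, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$. Let $[k]=\{1,\ldots,k\}$ and $(a)_+=\max\{a,0\}$, and let $a\bmod k$ be the least nonnegative residue of $a$.

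The integers $k,d,p,r$ are fixed as in Theorem~\ref{main}, and $c=c(k,d)$. A $k$-section is {\it good} if each of its classes spans at most $cm$ edges. A statement containing asymptotic notation is about a sequence of graphs $G$ with $n\to\infty$, and its conclusion is claimed for all sufficiently large members of the sequence.

For a positive integer $\ell$, let $\rho(\ell)=a(k-a)$, where $a=\ell\bmod k$, and let
\[
\beta_\ell=\frac{(k-1)\ell+\rho(\ell)}{\ell(\ell+1)}.
\]
Put $\beta=\beta_d$. Then
\begin{equation}\label{eq:c}
c=\frac{1+\beta}{k^2}=\frac{(p+1)(d+r)}{kd(d+1)}.
\end{equation}
Since $\rho(\ell)\ge k-1$ when $k\nmid\ell$, we have
\begin{equation}\label{eq:beta}
\beta_\ell=\frac{k-1}{\ell+1}\ \mbox{ if } k\mid\ell,\qquad\mbox{and}\qquad \beta_\ell\ge\frac{k-1}{\ell}\ \mbox{ if } k\nmid \ell.
\end{equation}
For an integer $h\ge 0$, define
\begin{equation}\label{eq:gamma}
\gamma(h)=\frac1{h+1}\sum_{a=0}^{h}(a\bmod k)=\frac{k-1}{2}-\frac{\rho(h+1)}{2(h+1)}.
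\end{equation}

The only result that we use without proof is the bounded differences inequality.

\begin{lem}[McDiarmid \cite{McD1989}]\label{lem:mcd}
Let $f$ be a function of finitely many independent random variables. Suppose that changing the $i$th variable changes $f$ by at most $c_i$. Then, for $\lambda>0$, each of the events $f\ge \mathbb{E}f+\lambda$ and $f\le \mathbb{E}f-\lambda$ has probability at most $\exp(-2\lambda^2/\sum_i c_i^2)$.
\end{lem}

The next lemma is standard; similar arguments appear in \cite{LLS2013,Yang2026}.

\begin{lem}\label{lem:blocks}
For every $\ell\ge 1$, every graph with $m$ edges and maximum degree $\Delta$ has an $\ell$-section in which each class spans at most $m/\ell^2+\ell\sqrt{\Delta m}$ edges.
\end{lem}

\begin{proof}
We may assume $m>0$. Add fewer than $\ell$ isolated vertices so that the vertex set can be split into blocks of size $\ell$, with all new vertices in one block. Independently for each block, assign its vertices to $V_1,\ldots,V_\ell$ by a uniformly random bijection. Removing the new vertices leaves an $\ell$-section, and $\mathbb{E}\,e(V_i)\le m/\ell^2$. Changing the bijection on one block changes $e(V_i)$ by at most the degree sum of that block. The squares of these degree sums add up to at most $\ell\sum_y d(y)^2\le 2\ell\Delta m$. By Lemma~\ref{lem:mcd}, each class violates the bound with probability at most $\exp(-\ell)<1/\ell$.
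\end{proof}

For sparse graphs we need to gain a linear term over a uniformly random partition. We do this by coloring greedily along a random order, a familiar method for finding large cuts (see \cite{BSMaxCut,EGK1997}). We use only boundedly many rounds, so that all class sizes and edge counts are concentrated.

\begin{lem}\label{lem:extend}
Let $C$ be a constant and let $m\le Cn$. Let $X=\{v: d(v)\ge n^{3/4}\}$ and $Y=V(G)\setminus X$, and for $y\in Y$ let $h_y$ be the number of neighbors of $y$ in $Y$. For every partition $X_1,\ldots,X_k$ of $X$, there is a $k$-section $V_1,\ldots,V_k$ of $G$ such that, for all $i\in[k]$,
\[
k^2e(V_i)\le k\,e(X_i,Y)+e(Y)-\sum_{y\in Y}\gamma(h_y)+o(n).
\]
\end{lem}

\begin{proof}
Note that $|X|\le 2Cn^{1/4}$, and so $e(X)=o(n)$. Fix $\varepsilon>0$. Choose an integer $D\ge 2$ and then an integer $R$ such that
\[
k\left(\frac{2C}{D}+\frac{C+D^2}{R}\right)\le\varepsilon.
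\]
Let $B=\{y\in Y: d(y)>D\}$; then $|B|\le 2Cn/D$.

Give each $y\in Y$ a uniformly random label in $[R]$ and a uniformly random ordering $\pi_y$ of $[k]$, all choices being independent. The {\it earlier neighbors} of $y$ are its neighbors in $Y$ with strictly smaller label; let $a_y$ be their number. We color $Y$ in increasing order of labels. A vertex $y\in B$ takes the first color in $\pi_y$. A vertex $y\in Y\setminus B$ takes a color that is least frequent among its earlier neighbors, with ties broken by $\pi_y$. Let $V_i$ consist of $X_i$ and the vertices of color $i$.

Let $M$ be the number of monochromatic edges in $Y$. The distribution of the coloring is invariant under permutations of the colors. Hence
\[
\mathbb{E}|V_i|=|X_i|+|Y|/k\quad\mbox{and}\quad \mathbb{E}\,e(V_i)=e(X_i)+e(X_i,Y)/k+\mathbb{E}M/k.
\]
The expected number of edges in $Y$ whose ends have equal labels is at most $Cn/R$. Given the labels, a vertex $y\in B$ has on average $a_y/k$ earlier neighbors of its own color, and a vertex $y\in Y\setminus B$ has at most $\lfloor a_y/k\rfloor$. Since $\sum_y a_y\le e(Y)$, we obtain
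\[
k\,\mathbb{E}M\le e(Y)+kCn/R-\sum_{y\in Y\setminus B}\mathbb{E}(a_y\bmod k).
\]
If $y\in Y\setminus B$, then $y$ and its neighbors in $Y$ have distinct labels with probability at least $1-D^2/R$. Conditioned on this event, $a_y$ is uniform on $\{0,\ldots,h_y\}$. So $\mathbb{E}(a_y\bmod k)\ge (1-D^2/R)\gamma(h_y)$. Since $0\le\gamma(h)\le k$, it follows that
\[
k\,\mathbb{E}M\le e(Y)-\sum_{y\in Y}\gamma(h_y)+\varepsilon n.
\]

Now change the label and the ordering of a single vertex $y$. Any other vertex whose color changes is the last vertex of a path $yy_1\cdots y_\ell$ in which $y_1,\ldots,y_\ell$ lie in $Y\setminus B$ and have strictly increasing labels. There are at most $d(y)D^R$ such vertices, each of degree at most $D$. Thus $|V_i|$ and $e(V_i)$ change by $O(1+d(y))$. Since $\sum_{y\in Y}(1+d(y))^2=O(n^{7/4})$, Lemma~\ref{lem:mcd} gives an outcome in which every $|V_i|$ and every $e(V_i)$ is within $n^{0.9}$ of its mean.

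At most $n/(2k)$ vertices have degree greater than $4kC$. So we can reach a $k$-section by moving $o(n)$ vertices of degree at most $4kC$, and this changes each $e(V_i)$ by $o(n)$. As $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\section{Properties of partitions with small gap}

Lemma~\ref{lem:extend} leaves us free to choose the partition of $X$. We measure the imbalance of this partition by its gap and identify the ``huge'' vertices responsible for a large gap. For two classes, this method was developed by Lee, Loh, and Sudakov \cite{LLS2013,LLS2016} and by Liu and Yu \cite{LY2021}. In particular, \cite[Lemma 3.1]{LY2021} shows for digraphs that the desired bipartition exists unless the number of huge vertices is odd. Here that number will be congruent to $1$ modulo $k$.

We will compare the gap with a sum of contributions from the vertices of $Y$. A vertex with $x$ neighbors in $X$ and $h$ neighbors in $Y$ contributes
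\[
\varphi(x,h)=\gamma(h)+\beta(x+h/2).
\]

\begin{lem}\label{lem:phi}
Let $x,h$ be nonnegative integers with $x+h\ge d$.
\begin{itemize}
\item[$(1)$] If $x\equiv 1\pmod k$, then $\varphi(x,h)\ge k-1$. Equality requires either $x=1$ and $h\in\{d-1,d\}$, or $h=0$ and $x\in\{d,d+1\}$.
\item[$(2)$] If $k\nmid d$ and $x\ge 1$, then $\varphi(x,h)\ge k-1$.
\item[$(3)$] If $k\mid d$, then $\varphi(x,h)\ge k-1-\beta$.
\end{itemize}
\end{lem}

\begin{proof}
We first claim that $\beta_{\ell+1}\le\beta_\ell$, with equality if and only if $k\mid\ell$. Let $a=\ell\bmod k$. When $\ell$ increases by one, the numerator in the definition of $\beta_\ell$ increases by $2(k-1-a)$ and the denominator by $2(\ell+1)$. By \eqref{eq:beta}, $(k-1-a)/(\ell+1)\le\beta_\ell$, with equality exactly when $a=0$. This proves the claim.

Suppose $x\ge 1$, and put $\ell=x+h$, $s=h+1$, and $u=x-1=\ell-s$. Then $2x+h=\ell+1+u$, and \eqref{eq:gamma} gives
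\begin{equation}\label{eq:phi}
2\big(\varphi(x,h)-(k-1)\big)=(\beta-\beta_\ell)(2x+h)+\left(\beta_\ell u+\frac{\rho(\ell)}{\ell}-\frac{\rho(s)}{s}\right).
\end{equation}
By the claim, the first term on the right is nonnegative, and it vanishes only if $\ell\in\{d,d+1\}$.

To prove (1), note that $s\equiv\ell\pmod k$. So the second term in \eqref{eq:phi} equals $u\big(\beta_\ell-\rho(s)/(s\ell)\big)$. If $k\mid \ell$, then $\beta_\ell>0=\rho(s)$. Otherwise $\beta_\ell\ge (k-1)/\ell\ge\rho(s)/(s\ell)$, and the last inequality is strict unless $s=1$. Thus the second term is nonnegative, and it vanishes only if $x=1$ or $h=0$. This gives (1).

To prove (2), first suppose $k\nmid\ell$. By \eqref{eq:beta} and \eqref{eq:phi}, it suffices to show that
\begin{equation}\label{eq:rho}
\frac{\ell\rho(s)}{s}-\rho(\ell)=\big(\rho(s)-\rho(\ell)\big)+u\frac{\rho(s)}{s}\le (k-1)u.
\end{equation}
Let $a=s\bmod k$. The case $a=0$ is clear, so assume $a\ge 1$. If $a+u<k$, then
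\[
\rho(s)-\rho(\ell)=u(2a+u-k)\le (a-1)u.
\]
If $a+u\ge k$, then
\[
\rho(s)-\rho(\ell)\le a(k-a)-(k-1)=(a-1)(k-a-1)\le (a-1)u.
\]
Since $\rho(s)/s\le k-a$, we get \eqref{eq:rho} in both cases. Now suppose $k\mid\ell$, so that $\ell>d$. If $x=1$, we apply (1). If $x\ge 2$, then $\varphi(x,h)\ge\varphi(x-1,h)\ge k-1$ by the case just treated.

Finally, if $k\mid d$, then $\beta_{d+1}=\beta$ and $k\nmid d+1$. Applying (2) with $d+1$ in place of $d$ gives $\varphi(x,h)+\beta=\varphi(x+1,h)\ge k-1$, which is (3).
\end{proof}

Suppose that the elements of a set $X$ carry weights. The {\it gap} of a partition $X_1,\ldots,X_k$ of $X$ is $k$ times the weight of a heaviest part, minus the total weight. We obtain a small gap from Graham's scheduling rule \cite{Graham1969}.

\begin{lem}\label{lem:gap}
Let $X$ be a nonempty set whose elements have weights $w_1\ge\cdots\ge w_{|X|}>0$, and let $N\ge w_1$. Then there are a partition of $X$ into $k$ possibly empty parts, with gap $\theta$, and an index $j=qk+i\in[|X|]$, with $1\le i\le k$, such that
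\begin{itemize}
\item[$(1)$] $\theta\le (k-1)w_j-g$, where $g=\sum_{\ell>j}w_\ell$, and
\item[$(2)$] $\theta\le (k-i)w_j+(k-1)q(N-w_j)$.
\end{itemize}
\end{lem}

\begin{proof}
Insert the elements in order, each into a currently lightest part. Let $t$ be the total weight, let $L$ be the final weight of a heaviest part, and let $j$ be the index of the last element inserted into that part. Just before this insertion, every part has weight at least $L-w_j$. Hence $k(L-w_j)\le t-w_j-g$, which is (1).

At the same moment, some part has $q'\le q$ elements. Its weight $\lambda$ satisfies $L-w_j\le\lambda\le q'N$, and $t\ge\lambda+(j-q')w_j$. Therefore
\[
\theta=kL-t\le (k-1)\lambda+(k-j+q')w_j\le (k-1)qN+(k-j+q)w_j,
\]
which is (2).
\end{proof}

We can now describe the sparse graphs that might have no good $k$-section.

\begin{lem}\label{lem:structure}
Consider a sequence of graphs $G$ with $n\to\infty$, $m=O(n)$, and minimum degree at least $d$, none of which has a good $k$-section. Then one of the following holds along a subsequence.
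\begin{itemize}
\item[$(1)$] There is a set $A\subseteq V(G)$ with $|A|\in\{d,d+1\}$, $|A|\equiv 1\pmod k$, and $e(V(G)\setminus A)=o(n)$.
\item[$(2)$] There are a vertex $v$ and a set $T$ of neighbors of $v$ such that $d(y)\in\{d,d+1\}$ for all $y\in T$, and $\sum_{y\notin T\cup\{v\}}d(y)=o(n)$.
\end{itemize}
\end{lem}

\begin{proof}
Define $X$, $Y$, and $h_y$ as in Lemma~\ref{lem:extend}, and let $N=|Y|=n-o(n)$. For $y\in Y$, let $x_y=d(y)-h_y$ and $\varphi_y=\varphi(x_y,h_y)$. Note that $\varphi_y\ge\beta d(y)/2\ge\beta d/2$. Give each vertex of $X$ weight equal to its number of neighbors in $Y$. For large $n$, this weight is positive, and it is at most $N$. Partition $X$ by Lemma~\ref{lem:gap} and let $\theta$ be the gap, with $\theta=0$ if $X=\emptyset$.

The $k$-section given by Lemma~\ref{lem:extend} is not good. Hence, by \eqref{eq:c},
\[
(1+\beta)m<\theta+e(X,Y)+e(Y)-\sum_{y\in Y}\gamma(h_y)+o(n).
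\]
Since $m\ge e(X,Y)+e(Y)=\sum_{y\in Y}(x_y+h_y/2)$, this gives
\begin{equation}\label{eq:key}
\sum_{y\in Y}\varphi_y\le\theta+o(n).
\end{equation}
In particular, $\theta=\Omega(n)$ and $X\ne\emptyset$. Let $j=qk+i$ and $g$ be as in Lemma~\ref{lem:gap}, and put $w=w_j$. Then $w=\Omega(n)$. Let $A$ consist of the first $j$ vertices of $X$ in the order of that lemma; we call them {\it huge}.

We have $\sum_y\varphi_y\ge\beta(jw+e(Y))$. So \eqref{eq:key} and (1) of Lemma~\ref{lem:gap} imply
\begin{equation}\label{eq:j}
\big(\beta j-(k-1)\big)w+\beta e(Y)+g\le o(n).
\end{equation}
By \eqref{eq:beta}, $j\le d+1$ for large $n$, and we pass to a subsequence on which $j$ is constant. If $j=d+1$, then \eqref{eq:beta} and \eqref{eq:j} force $k\mid d$ and $e(Y)+g=o(n)$. As $e(X)=o(n)$, (1) holds. So we may assume $j\le d$.

Let $Y'$ be the set of vertices of $Y$ whose neighborhood in $X$ is exactly $A$. Then
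\begin{equation}\label{eq:Y}
|Y\setminus Y'|\le j(N-w)+g.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
j\equiv 1\pmod k,\qquad N-w=o(n),\qquad g=o(n).
\end{equation}

First, suppose $k\nmid d$. At least $w$ vertices of $Y$ have a neighbor in $X$. By (2) of Lemma~\ref{lem:phi}, \eqref{eq:key}, and (1) of Lemma~\ref{lem:gap},
\[
(k-1)w+\frac{\beta d}{2}(N-w)\le\theta+o(n)\le (k-1)w-g+o(n).
\]
Thus $N-w=o(n)$, $g=o(n)$, and $\theta=(k-1)N-o(n)$. Now (2) of Lemma~\ref{lem:gap} gives $i=1$, as required.

Next, suppose $k\mid d$, so that $\beta=(k-1)/(d+1)<1$ and $q\le p-1$. By (3) of Lemma~\ref{lem:phi} and \eqref{eq:key},
\[
(k-1)w\ge\theta\ge (k-1-\beta)N-o(n).
\]
Hence $N-w\le N/(d+1)+o(n)$. If $i\ge 2$, then (2) of Lemma~\ref{lem:gap} gives $\theta\le (k-2+q\beta)N+o(n)$. This is impossible, because $(q+1)\beta\le p(k-1)/(pk+1)<1$. So $i=1$. By (1) and (3) of Lemma~\ref{lem:phi} and by \eqref{eq:Y},
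\[
\sum_{y\in Y}\varphi_y\ge (k-1)N-\beta\big(j(N-w)+g\big).
\]
Together with \eqref{eq:key} and (1) of Lemma~\ref{lem:gap}, this yields
\[
(k-1-\beta j)(N-w)+(1-\beta)g\le o(n).
\]
Both coefficients are positive, so \eqref{eq:claim} holds.

By \eqref{eq:Y} and \eqref{eq:claim}, $|Y'|=N-o(n)$. Since $\theta\le (k-1)N$, it follows from \eqref{eq:key} that
\[
\sum_{y\in Y'}\big(\varphi_y-(k-1)\big)+\sum_{y\in Y\setminus Y'}\varphi_y\le o(n).
\]
All summands are nonnegative by (1) of Lemma~\ref{lem:phi}. Let $T=\{y\in Y':\varphi_y=k-1\}$. The ratio $(\varphi(j,h)-(k-1))/(j+h)$ tends to $\beta/2$ as $h\to\infty$, so its positive values are bounded away from zero. Hence there is a constant $\eta>0$ such that the summand of each $y\in Y\setminus T$ is at least $\eta\, d(y)$. The degree sum of $X\setminus A$ is at most $g+2e(X)=o(n)$. Therefore
\[
\sum_{y\notin T\cup A}d(y)=o(n),
\]
and in particular $T\ne\emptyset$. We now use the equality cases in (1) of Lemma~\ref{lem:phi}. If $j=1$, then every $y\in T$ has degree $d$ or $d+1$, and (2) holds. If $j>1$, then $j=d$ and no vertex of $T$ has a neighbor outside $A$, so (1) holds.
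\end{proof}

\section{Graphs with huge vertices}

In this section, we find a good $k$-section in both configurations of Lemma~\ref{lem:structure}. In each of them only one class comes close to the bound $cm$. We choose that class first, by an argument with no error term.

\begin{prop}\label{prop:many}
If $G$ has minimum degree at least $d$ and satisfies $(1)$ of Lemma~\ref{lem:structure}, then $G$ has a good $k$-section.
\end{prop}

\begin{proof}
Write $|A|=j=qk+1$. By \eqref{eq:beta}, $\beta\ge (k-1)/j$, and so $c\ge (q+1)/(kj)$. Let $V_1$ be the union of a uniformly random $(q+1)$-subset of $A$ and an independent uniformly random subset of $V(G)\setminus A$ of size $\lfloor n/k\rfloor-q-1$. This size is at most $(n-j)/k$. An edge inside $A$ can exist only if $q\ge 1$, and it lies in $V_1$ with probability $\frac{(q+1)q}{j(j-1)}=\frac{q+1}{kj}$. The probability is at most $\frac{q+1}{kj}$ for an edge with one end in $A$, and at most $1/k^2$ for any other edge. Hence we can choose $V_1$ with $e(V_1)\le cm$.

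Complete $V_1$ to a $k$-section in which every other class contains exactly $q$ vertices of $A$. For $i\ge 2$,
\[
e(V_i)\le q|V_i|+e(V(G)\setminus A)\le qn/k+o(n).
\]
On the other hand, $m\ge d(n-j)-e(V(G)\setminus A)$, so
\[
cm\ge\frac{(q+1)d}{d+1}\cdot\frac nk-o(n).
\]
Since $q<d$, we have $(q+1)d/(d+1)>q$, and the $k$-section is good.
\end{proof}

The case of a single huge vertex $v$ requires more work. We will build the class of $v$ by deleting vertices one at a time. The analysis extends the proof that repeatedly deleting a vertex of maximum degree attains the Caro--Wei bound \cite{Caro1979,Wei1981} (see Griggs \cite{Griggs1983}, and \cite{AKS1987} for a related bound on degenerate subgraphs).

For integers $u,h\ge 0$, define
\[
F_u(h)=\frac1{h+1}\sum_{a=0}^h(u-a)_+ .
\]
Then $F_u(h)=u-h/2$ for $h\le u$, and $F_u(h)=\frac{u(u+1)}{2(h+1)}$ for $h\ge u-1$. Put $\delta_u(0)=1/2$ and, for $h\ge 1$,
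\[
\delta_u(h)=F_u(h-1)-F_u(h)=\min\left\{\frac12,\ \frac{u(u+1)}{2h(h+1)}\right\}.
\]
The function $\delta_u$ is nonincreasing, and $\delta_u(h)<1/2$ exactly when $h>u$. The definition of $F_u$ also gives
\begin{equation}\label{eq:F}
F_u(h)=(u-h)_++h\,\delta_u(h).
\end{equation}

For the rest of this section, $v$ is a vertex of $G$ and $H=G-v$. For $y\in V(H)$, let $h_y$ be the degree of $y$ in $H$, and let $x_y=d(y)-h_y\in\{0,1\}$. Let $Z=\{y\in V(H):x_y=0\}$. Sums over $y$ with no stated range are over $V(H)$.

\begin{lem}\label{lem:order}
There are integers $b(y)$, $y\in V(H)$, with $0\le b(y)\le d(y)$, such that the following hold.
\begin{itemize}
\item[$(1)$] $e(S\cup\{v\})\le\sum_{y\in S}b(y)$ for every $S\subseteq V(H)$.
\item[$(2)$] If $I=\{y:b(y)\le p\}$, then each vertex of $I$ has at most $p$ neighbors in $I\cup\{v\}$, and $e(I\cup\{v\})=\sum_{y\in I}b(y)$.
\item[$(3)$] $\sum_y(p+1-b(y))_+\ge\sum_yF_{p+1-x_y}(h_y)$.
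\item[$(4)$] $\sum_y(\tau-b(y))_+\ge\sum_{y\notin Z}F_{\tau-1}(h_y)-\frac12\sum_{y\in Z}h_y$ for every integer $\tau\ge 1$.
\end{itemize}
\end{lem}

\begin{proof}
We delete the vertices of $H$ one by one. At any stage, let $h'_y$ be the degree of $y$ in what remains of $H$. Delete a vertex $y$ for which $\delta_{p+1-x_y}(h'_y)$ is minimum and, subject to this, $x_y+h'_y$ is maximum. Let $b(y)$ be the value of $x_y+h'_y$ when $y$ is deleted. Charging each edge to the end that is deleted first proves (1).

As long as some remaining vertex has $x_y+h'_y>p+1$, we delete such a vertex. Afterwards all values of $\delta$ equal $1/2$, so we always delete a vertex with $x_y+h'_y$ maximum, and the values $b(y)$ are nonincreasing. Thus the vertices of $I$ are the last to be deleted, and (2) follows.

For (3), consider the sum of $F_{p+1-x_y}(h'_y)$ over the remaining vertices. Suppose that $y$ is deleted, and let $\delta=\delta_{p+1-x_y}(h'_y)$. By \eqref{eq:F}, the sum loses the term $(p+1-b(y))_++h'_y\delta$. By the choice of $y$, the term of each of its $h'_y$ neighbors increases by at least $\delta$. So the sum decreases by at most $(p+1-b(y))_+$. It is zero at the end, which proves (3).

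For (4), consider the sum of $F_{\tau-1}(h'_y)$ over the remaining vertices outside $Z$. Deleting a vertex of $Z$ does not decrease this sum. Suppose that $y\notin Z$ is deleted, and that $a$ of its remaining neighbors lie in $Z$. By the deletion rule, $h'_y$ is maximum among the remaining vertices outside $Z$. So the term of each of its other $h'_y-a$ neighbors increases by at least $\delta_{\tau-1}(h'_y)$. By \eqref{eq:F}, the sum decreases by at most $(\tau-b(y))_++a/2$. The numbers $a$ add up to at most $\sum_{y\in Z}h_y$, and (4) follows.
\end{proof}

To compare these bounds with $cm$, define, for integers $\tau\ge 1$, $x\in\{0,1\}$, and $h\ge 0$,
\[
\psi_\tau(x,h)=F_{\tau-x}(h)+c(x+h/2)-\tau/k.
\]

\begin{lem}\label{lem:psi}
Let $x\in\{0,1\}$ and $x+h\ge d$.
\begin{itemize}
\item[$(1)$] $\psi_{p+1}(x,h)\ge 0$. If $r=0$, then moreover $\psi_{p+1}(0,d)\ge (k-1)c$.
\item[$(2)$] If $h\in\{d-1,d\}$, then $\psi_\tau(1,h)>0$ unless $\tau=p+1$, or $r=0$ and $\tau=p$.
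\end{itemize}
\end{lem}

\begin{proof}
Write $\psi=\psi_{p+1}$. For $h\ge d-1$, we have $F_p(h)=\frac{p(p+1)}{2(h+1)}$. So \eqref{eq:c} gives $\psi(1,d-1)=0$ and
\[
\psi(1,h+1)-\psi(1,h)\ge\frac12\left(c-\frac{p(p+1)}{d(d+1)}\right)=\frac{(p+1)r}{kd(d+1)}.
\]
Hence $\psi(1,h)\ge 0$ for $h\ge d-1$, and $\psi(1,d)>0$ if $r>0$. For $h\ge d+1$, we have $(p+2)/(h+1)\ge p/(h-1)$, and so $\psi(0,h)\ge\psi(1,h-2)\ge 0$. Finally,
\[
\psi(0,d)=\psi(1,d)+\frac{p+1}{d+1}-c\ge\left(\frac{kd}{d+r}-1\right)c.
\]
The right side is nonnegative because $r\le d$, and it equals $(k-1)c$ if $r=0$. This proves (1).

For (2), note that
\[
\psi_{\tau+1}(1,h)-\psi_\tau(1,h)=\min\left\{\frac{\tau}{h+1},1\right\}-\frac1k
\]
has the same sign as $k\tau-(h+1)$. If $h=d-1$, then $\psi_\tau(1,h)$ is therefore minimized exactly at $\tau=p+1$ and, when $r=0$, at $\tau=p$. The minimum value is $0$. If $h=d$, then $\tau=p+1$ is a minimizer. It is the only minimizer when $r=0$, and the minimum value is positive when $r>0$.
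\end{proof}

\begin{prop}\label{prop:one}
If $G$ has minimum degree at least $d$ and satisfies $(2)$ of Lemma~\ref{lem:structure}, then $G$ has a good $k$-section.
\end{prop}

\begin{proof}
Let $N=n-1$ and $z=\lfloor n/k\rfloor-1$. Then
\begin{equation}\label{eq:z}
z\le\frac Nk-\frac{k-1}{k}\qquad\mbox{and}\qquad m=\sum_y(x_y+h_y/2).
\end{equation}
By assumption, $|T|=N-o(n)$, $h_y\in\{d-1,d\}$ for all $y\in T$, and $Z\cap T=\emptyset$. In particular, $|Z|+\sum_{y\in Z}h_y=o(n)$. The main step is to prove that
\begin{equation}\label{eq:goal}
\mbox{some $S\subseteq V(H)$ satisfies $|S|=z$ and $e(S\cup\{v\})\le cm$.}
\end{equation}

Take $b$ and $I$ from Lemma~\ref{lem:order}, and define
\[
L(\tau)=\tau z-\sum_y(\tau-b(y))_+ .
\]
Let $S_0$ consist of $z$ vertices with the smallest values of $b$, and let $\tau^*$ be the largest value of $b$ on $S_0$. Then $e(S_0\cup\{v\})\le\sum_{y\in S_0}b(y)=L(\tau^*)$. We may therefore assume $L(\tau^*)>cm$, which implies $\tau^*\ge 1$. Also $\tau^*\le d+1$, because $|T|\ge z$.

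By (3) of Lemma~\ref{lem:order} and \eqref{eq:z},
\begin{equation}\label{eq:L}
L(p+1)\le cm-\frac{(p+1)(k-1)}{k}-\sum_y\psi_{p+1}(x_y,h_y).
\end{equation}
So $\tau^*\ne p+1$, by (1) of Lemma~\ref{lem:psi}. Similarly, (4) of Lemma~\ref{lem:order} gives
\[
L(\tau)\le cm-\sum_{y\in T}\psi_\tau(1,h_y)+o(n)\qquad\mbox{for } 1\le\tau\le d+1.
\]
By (2) of Lemma~\ref{lem:psi}, the only remaining possibility is that $r=0$ and $\tau^*=p\ge 1$.

In this case $c=\frac{p+1}{k(d+1)}$. Let $Z_0=\{y\in Z:d(y)=d\}$. Since $2m=\sum_y(d(y)+x_y)\ge (d+1)N-|Z_0|$, we have
\begin{equation}\label{eq:cm}
cm\ge\frac{(p+1)N}{2k}-\frac{c|Z_0|}{2}.
\end{equation}
Note that $L(p)-L(p+1)=|I|-z$ and $(p+1)(k-1)/k\ge 1$. As $L(p)>cm$, it follows from \eqref{eq:L} and (1) of Lemma~\ref{lem:psi} that
\begin{equation}\label{eq:I}
|I|-z>1+(k-1)c|Z_0|.
\end{equation}
By (2) of Lemma~\ref{lem:order}, each vertex of $I$ has at most $p$ neighbors in $I\cup\{v\}$. Hence
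\begin{equation}\label{eq:subI}
e(I'\cup\{v\})\le (p+1)|I'|/2\quad\mbox{for every } I'\subseteq I.
\end{equation}

Suppose $p\ge 2$. By (2) of Lemma~\ref{lem:order}, \eqref{eq:subI}, \eqref{eq:I}, and \eqref{eq:cm},
\begin{align*}
L(p)=pz-p|I|+e(I\cup\{v\})
&\le\frac{(p+1)z}{2}-\frac{(p-1)(|I|-z)}{2}\\
&\le\frac{(p+1)N}{2k}-\frac{c|Z_0|}{2}\le cm,
\end{align*}
a contradiction.

So $p=1$, $d=k$, and $c=\frac2{k(k+1)}$. Let
\[
\zeta=\left\lceil\frac{|Z_0|}{k(k+1)}-\frac{k-1}{k}\right\rceil .
\]
Then $0\le\zeta\le\lceil|Z_0|/(k+1)\rceil$, and $\zeta\le z$ for large $n$. The vertices of $Z_0$ have degree $k$, so $Z_0$ contains an independent set $J$ of size $\zeta$. By \eqref{eq:I} and the inequality $2(k-1)\ge k$,
\[
|N(J)|\le k\zeta<1+\frac{|Z_0|}{k+1}\le 1+(k-1)c|Z_0|<|I|-z.
\]
Hence there is a set $S$ of size $z$ with $J\subseteq S\subseteq J\cup(I\setminus N(J))$. No vertex of $J$ has a neighbor in $S\cup\{v\}$. By \eqref{eq:subI}, \eqref{eq:z}, and \eqref{eq:cm},
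\[
e(S\cup\{v\})\le z-\zeta\le\frac Nk-\frac{|Z_0|}{k(k+1)}\le cm.
\]
This completes the proof of \eqref{eq:goal}.

Let $S$ be as in \eqref{eq:goal}, and put $V_1=S\cup\{v\}$ and $W=V(G)\setminus V_1$. It remains to partition $W$. Suppose that $\alpha n$ vertices of $T$ have degree $d$ in $H$, and let $m'$ be the number of edges of $H$. Then $2m'=(d-1+\alpha)n+o(n)$. At most $(k-1)n/k+1$ of these $\alpha n$ vertices lie in $W$, so
\[
\sum_{y\in S}h_y\ge\frac{(d-1)n}{k}+\left(\alpha-\frac{k-1}{k}\right)_+n-o(n)\ge\frac{2m'}{k}-\frac{(k-1)n}{k^2}-o(n).
\]
Moreover, $e(S)=e(V_1)-|S\setminus Z|\le cm-n/k+o(n)$. Using $m'\le m\le k^2cm$, we obtain
\begin{align*}
e(W)=m'-\sum_{y\in S}h_y+e(S)&\le\frac{k-2}{k}m'+cm-\frac{n}{k^2}+o(n)\\
&\le (k-1)^2cm-\frac n{k^2}+o(n).
\end{align*}
The graph induced by $W$ has $O(n)$ edges and maximum degree $o(n)$. By Lemma~\ref{lem:blocks}, it has a $(k-1)$-section $V_2,\ldots,V_k$ with
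\[
e(V_i)\le e(W)/(k-1)^2+o(n)<cm\quad\mbox{for all } i\ge 2.
\]
Since $|V_1|=\lfloor n/k\rfloor$, each of $V_2,\ldots,V_k$ has size $\lfloor n/k\rfloor$ or $\lfloor n/k\rfloor+1$. Thus $V_1,\ldots,V_k$ is a good $k$-section.
\end{proof}

\section{Proof of Theorem \ref{main}}

Suppose that the theorem fails for some $k$ and $d$. Then there is a sequence of graphs $G$ with $m\to\infty$ and minimum degree at least $d$, none of which has a good $k$-section. Clearly $n\to\infty$.

If $m\ge k^6n/\beta^2$, then Lemma~\ref{lem:blocks} gives a $k$-section in which each class spans at most
\[
\frac m{k^2}+k\sqrt{nm}\le\frac{(1+\beta)m}{k^2}=cm
\]
edges, a contradiction. So $m=O(n)$, and Lemma~\ref{lem:structure} applies. If (1) of that lemma holds along a subsequence, then the large members of this subsequence have a good $k$-section by Proposition~\ref{prop:many}. If (2) holds, then the same is true by Proposition~\ref{prop:one}. In either case we have a contradiction. \qed

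\section{Concluding remarks}

Both configurations in Lemma~\ref{lem:structure} contain graphs for which Theorem~\ref{main} is tight up to an additive constant. The example in Section 1 is of the second type. For the first type, suppose that $j=qk+1\in\{d,d+1\}$, so that $c(k,d)=(q+1)/(kj)$. In any $k$-section of $K_{j,n-j}$, some class contains at least $q+1$ vertices from the side of size $j$, and this class spans at least $c(k,d)m-O(1)$ edges.

We have not estimated $m_0(k,d)$, and we do not know whether the assumption $m\ge m_0$ is needed at all. It can be dropped for $k=d=2$, by the theorem of Xu and Yu \cite{XY2014}. It can also be dropped for $d=1$, since the random $k$-section in the proof of Lemma~\ref{lem:blocks} satisfies $\mathbb{E}\sum_ie(V_i)\le m/k$. When $k$ divides $d$, the complete graph $K_{d+1}$ attains the bound $c(k,d)m$ exactly.

Finally, Yang \cite{Yang2026} bounds the number of edges spanned by the union of any $\ell$ classes of a $k$-section. It would be interesting to find the optimal constant for such unions under a minimum degree condition. Theorem~\ref{main} settles the case $\ell=1$.

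\end{document}
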